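\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\HS}{\mathrm{HS}}

\title[Determining a potential from the propagator at one time]{Lipschitz stability in determining a time-dependent potential from the Schr\"odinger propagator at one time. Flat tori and boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a time-dependent potential in the Schr\"odinger equation is determined by the map sending the initial state to the state at one later time. Earlier answers concern the whole space, where waves escape to infinity. We settle the question on every flat torus: uniqueness up to gauge holds if and only if no non-zero period is parallel to a non-zero vector of the dual lattice. Almost every torus of dimension at least two has this property. On such tori we prove a two-sided Lipschitz estimate, and H\"older stability in the operator norm with any exponent less than one. The potentials may be large and complex-valued, and no Diophantine condition is needed. The proof tests the propagator on eigenfunctions and rests on an observability inequality for a transport system. We also show that, in a box, potentials known on the boundary are determined if and only if the squares of the side lengths are not all commensurable.
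\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a lattice in $\R^d$, $d\geq1$, let $\T=\R^d/\Gamma$ and fix $T>0$. We study the Cauchy problem
\begin{equation}\label{cp}
\left\{
\begin{array}{ll}
i\partial_tu=-\Delta u+V(t,x)u\quad&\text{in } Q=[0,T]\times\T,\\
u(0,\cdot)=u_0,
\end{array}
\right.
\end{equation}
where $V\in C(Q)$ may take complex values. All tori carry their normalized Haar measure.

\smallskip
For $u_0\in L^2(\T)$, problem \eqref{cp} has a unique mild solution $u(t)=U_V(t)u_0$. The operator $U_V(t)$ is invertible and $\|U_V(t)^{\pm1}\|\leq e^{t\|V\|_\infty}$. We call
\[
U_V=U_V(T)
\]
the initial-to-final map. Adding a function $c(t)$ to $V$ multiplies $U_V$ by $\exp(-i\int_0^Tc)$. We therefore say that $V_1$ and $V_2$ are \emph{gauge equivalent} if $V_1-V_2=c(t)$ with $\int_0^Tc\in2\pi\Z$. The inverse problem is to recover $V$ from $U_V$, up to this equivalence. Nothing is measured for $0<t<T$.

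\smallskip
The answer depends on the arithmetic of the torus. Let
\[
\Lambda=\{k\in\R^d;\ k\cdot\gamma\in2\pi\Z\text{ for all }\gamma\in\Gamma\},\qquad e_k(x)=e^{ik\cdot x},
\]
and write $V=\sum_{k\in\Lambda}\widehat V(t,k)e_k$. The set of \emph{non-resonant frequencies} is
\[
\Lambda_*=\{k\in\Lambda\setminus\{0\};\ \R k\cap\Gamma=\{0\}\}.
\]
The torus is called \emph{non-resonant} if $\Lambda_*=\Lambda\setminus\{0\}$.

\smallskip
Circles and rectangular tori are resonant. If $d\geq2$, almost every torus is non-resonant. Indeed, if a non-zero period $\gamma$ is parallel to a non-zero vector of $\Lambda$, then $\gamma$ is orthogonal to another non-zero period. This gives a non-trivial rational relation between the numbers $\gamma_i\cdot\gamma_j$, $i\leq j$, where $(\gamma_j)$ is a basis of $\Gamma$.

\smallskip
The final state need only be observed on an open set $\omega\subset\T$ such that
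\begin{equation}\label{om}
x\mapsto k\cdot x\ \text{ maps $\omega$ onto }\Sc=\R/2\pi\Z,\quad\text{for each }k\in\Lambda\setminus\{0\}.
\end{equation}
One may take $\omega=\T$, or any neighborhood of the union of the $d$ closed geodesics $\R\gamma_j$. For a bounded operator $E$ on $L^2(\T)$, we let $\|E\|_\omega$ be its norm from $L^2(\T)$ into $L^2(\omega)$. We also use the renormalized Hilbert--Schmidt seminorm $\|E\|_*\in[0,\infty]$ given by
\[
\|E\|_*^2=\limsup_{R\to\infty}\ R^{1-d}\sum_{\xi\in\Lambda,\ |\xi|\leq R}\|Ee_\xi\|^2_{L^2(\omega)}.
\]

Our main result reads as follows.

\begin{theorem}\label{mt1}
Assume \eqref{om} and let $\mathscr V$ be a compact subset of $C(Q)$. Then
\begin{equation}\label{est1}
\sum_{k\in\Lambda_*}\frac1{|k|}\int_0^T|\widehat V_1(t,k)-\widehat V_2(t,k)|^2dt\leq C\|U_{V_1}-U_{V_2}\|_*^2,\qquad V_1,V_2\in\mathscr V.
\end{equation}
Suppose in addition that $\T$ is non-resonant and that $\widehat V(\cdot,0)=0$ for all $V\in\mathscr V$.

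\smallskip
\noindent{\rm(a)} If $\mathscr V$ is bounded in $C^{2d}(Q)$, then
\begin{equation}\label{est2}
C^{-1}\|U_{V_1}-U_{V_2}\|_*\leq\|V_1-V_2\|_{L^2(0,T;H^{-1/2}(\T))}\leq C\|U_{V_1}-U_{V_2}\|_*.
\end{equation}
{\rm(b)} For each $\kappa\in(0,1)$ there is an integer $r=r(\kappa,d)$ such that, if $\mathscr V$ is bounded in $C^r(Q)$, then
\begin{equation}\label{est3}
\|V_1-V_2\|_{L^2(Q)}\leq C\|U_{V_1}-U_{V_2}\|_\omega^\kappa.
\end{equation}
The constants $C$ are independent of $V_1,V_2\in\mathscr V$.
\end{theorem}

The restriction to non-resonant frequencies cannot be removed, and we obtain a complete answer to the uniqueness question.

\begin{theorem}\label{mt2}
Let $T>0$ be arbitrary. If $\T$ is non-resonant, two potentials in $C(Q)$ have the same initial-to-final map if and only if they are gauge equivalent. If $\T$ is resonant, there are real potentials in $C_c^\infty((0,T)\times\T)$, as small as we wish, that have the same initial-to-final map and are not gauge equivalent.
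\end{theorem}

Resonant lattices are dense. Nevertheless, when $\omega=\T$, the constant in \eqref{est1} depends on the lattice only through its covolume and the length of the shortest non-zero vector of $\Lambda$. No small divisors appear.

\medskip
The initial-to-final-state problem was introduced by Caro and Ruiz \cite{CR}, as a model for predicting a quantum evolution from data. They proved uniqueness in $\R^d$, $d\geq2$, for time-dependent potentials decaying super-exponentially. Ca\~nizares, Caro, Parissis and Zacharopoulos \cite{CCPZ} treat time-independent potentials with much weaker decay and with critical singularities. Stability estimates in the whole space are due to Ca\~nizares and Zacharopoulos \cite{CZ}. Alberola, Aroua and Caro \cite{AAC} consider the heat equation, and Jia \cite{J} recovers potentials from the scattering map of a non-trapping metric. On the line, inverse scattering for decaying time-dependent potentials goes back to Manakov \cite{M}; see also Zhou \cite{Z}. All these works take place in an unbounded space. Results in the presence of a boundary, such as those of Eskin \cite{E}, use lateral measurements during the whole time interval. We know of no earlier uniqueness result from the initial-to-final map alone for a confined particle in a time-dependent potential.

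\medskip
The proof has two parts. First, a plane wave whose frequency is large and almost orthogonal to $k$ only feels the average of $V$ on the sets $k\cdot x=\text{const}$. It solves an equation on the circle with some quasi-momentum, and for $k\in\Lambda_*$ all quasi-momenta are reached. Such directional averages were used by Eskin, Ralston and Trubowitz \cite{ERT} in inverse spectral theory, and by Anantharaman and Maci\`a \cite{AM} to describe Schr\"odinger flows on tori.

Second, a Wigner transform turns the comparison of two propagators on the circle into an inverse source problem for a transport system, for which we prove an observability inequality. The use of Carleman estimates for source problems is due to Bukhgeim and Klibanov \cite{BK}. Our weight combines convexity in time, in the spirit of Agmon and Nirenberg \cite{AN}, with the separation of positive and negative frequencies used by Kenig, Ponce and Vega \cite{KPV}. The scheme of testing on eigenfunctions, applying an observability inequality and summing over the spectrum appears, for wave equations, in Ammari and Choulli \cite{AC}. Our counterexamples exploit quantum revivals, for which we refer to Berry and Klein \cite{BKl}. The method relies on flatness, and says nothing about curved manifolds or general domains.

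\medskip
Section 2 contains the observability inequality. It is applied to the circle in Section 3. Theorems \ref{mt1} and \ref{mt2} are proved in Sections 4 and 5. Section 6 deals with a box with Dirichlet conditions, and Section 7 shows that one well chosen initial state suffices. Two elementary lemmas are proved in Appendix A.

\section{An inverse source problem for a transport system}

Let $N=-i\partial_s$ on $L^2(\Sc)$. A subscript $n\in\Z$ denotes a Fourier coefficient in $s$. For $p\in L^2((0,T)\times\Sc)$ we set
\[
[p]^2=\sum_{n\neq0}\frac1{|n|}\int_0^T|p_n(t)|^2dt.
\]
Let $q$ be a continuous function on $[0,T]\times\Sc\times\R$ with
\begin{equation}\label{q}
|q|\leq M,\qquad |q(t,s,z)-q(t,s',z)|\leq\varpi(|s-s'|),
\end{equation}
where $M\geq1$ and $\varpi$ is a modulus of continuity. Assuming that $p_0=0$, we consider
\begin{equation}\label{tr}
\partial_tf+N\partial_zf=qf+p(t,s)\delta_0(z),\qquad f|_{t=0}=0.
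\end{equation}
Thus the $n$th mode travels with velocity $n$, and the source sits at $z=0$. We understand \eqref{tr} as the integral equation
\begin{equation}\label{ie}
f_n(t,z)=f_n^0(t,z)+\int_0^t(qf)_n(\tau,z-n(t-\tau))\,d\tau,
\end{equation}
where $f_0^0=0$ and
\[
f_n^0(t,z)=|n|^{-1}p_n(t-z/n)\mathbf 1_{\{0<z/n<t\}},\qquad n\neq0.
\]
In $\mathcal H=L^2(\Sc\times\R)$ we have $\|f^0(t)\|_{\mathcal H}\leq[p]$. Picard iteration then gives a unique solution $f\in C([0,T];\mathcal H)$, and
\begin{equation}\label{en}
\|f(t)\|_{\mathcal H}\leq e^{MT}[p].
\end{equation}

\begin{theorem}\label{obs}
There is a constant $C=C(T,M,\varpi)$ such that
\[
[p]\leq C\|f(T)\|_{\mathcal H}.
\]
\end{theorem}

\begin{proof}
Unless indicated, constants depend only on $T$, $M$ and $\varpi$. We write $\|\cdot\|$ for the norm of $L^2(\Sc)$ and $\varepsilon=\|f(T)\|_{\mathcal H}$.

\smallskip
\emph{Step 1: the flux.} By \eqref{ie}, $f_n$ is absolutely continuous along almost every characteristic of $X_n=\partial_t+n\partial_z$, except for the jump
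\[
f_n(t,0^+)-f_n(t,0^-)=p_n(t)/n,\qquad n\neq0.
\]
This justifies the traces and the integrations by parts below. Put
\[
\mathcal F(z)=\sum_n\mathcal F_n(z),\qquad \mathcal F_n(z)=|n|\int_0^T|f_n(t,z)|^2dt.
\]
The jump relation gives
\begin{equation}\label{jump}
[p]^2\leq2\mathcal F(0^+)+2\mathcal F(0^-).
\end{equation}
The change of variables $(s,z)\mapsto(-s,-z)$ preserves the form of the problem, so it is enough to estimate $\mathcal F(0^+)$.

For $z>0$ we have $X_n|f_n|^2=2\operatorname{Re}((qf)_n\overline{f_n})$. Hence, for $0<z_1<z_2$,
\begin{equation}\label{bal}
\sum_n|\mathcal F_n(z_1)-\mathcal F_n(z_2)|\leq\varepsilon^2+2M\int_{z_1}^{z_2}\!\!\int_0^T\|f(t,z)\|^2dt\,dz.
\end{equation}
Each $\mathcal F_n$ is integrable and has a limit at infinity, so this limit is $0$. It follows from \eqref{bal} and \eqref{en} that $\mathcal F(z)\leq C[p]^2$ for $z>0$.

The mode $f_0$ satisfies $|f_0(t,z)|\leq M\int_0^t(|f_0|+\|f-f_0\|)(\tau,z)\,d\tau$. By Gronwall's lemma, for almost every $z>0$,
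\[
\int_0^T\|f(t,z)\|^2dt\leq C\int_0^T\|(f-f_0)(t,z)\|^2dt\leq C\mathcal F(z)\leq C[p]^2.
\]
We insert this in \eqref{bal} and find, for any $\eta>0$,
\begin{equation}\label{near}
\mathcal F(z)\geq\mathcal F(0^+)-\varepsilon^2-C_1\eta[p]^2,\qquad 0<z<\eta.
\end{equation}

\emph{Step 2: the weight.} Let $h(r)=\max(-1,\min(1,r))$ and
\[
\mu=8M,\qquad L=\mu+4\mu^2T,\qquad m_t(n)=e^{Lt\,h(n/n_0)}.
\]
We claim that the integer $n_0=n_0(T,M,\varpi)$ can be fixed so that
\begin{equation}\label{conj}
\|m_t(N)\,q(t,\cdot,z)\,m_t(N)^{-1}\|_{\mathscr B(L^2(\Sc))}\leq2M
\end{equation}
for all $t\in[0,T]$ and $z\in\R$. To see this, approximate $q(t,\cdot,z)$ by its Fej\'er mean of degree $J$. By \eqref{q}, the uniform error is at most a number $\epsilon_J$, depending only on $J$, $M$ and $\varpi$, which tends to $0$ as $J\to\infty$. The commutator of $m_t(N)$ with $e^{ils}$ has norm at most $|l|LTe^{LT}/n_0$. So its commutator with $q$ has norm at most
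\[
2e^{LT}\epsilon_J+MJ(J+1)LTe^{LT}/n_0.
\]
This is less than $Me^{-LT}$ if we choose first $J$ and then $n_0$ large. The claim follows.

Now let $\delta=2\mu^2/n_0^2$. For a parameter $\lambda>0$ and $z>0$, set
\[
\varphi(z)=\int_0^z(\lambda-\delta r)_+\,dr,\qquad F=e^{\varphi(z)+2\mu^2t^2}m_t(N)f.
\]
The weight is bounded, since $0\leq2\varphi\leq\lambda^2/\delta$. In $z>0$ we have
\[
X_nF_n=a_nF_n+G_n,\qquad a_n=n\varphi'(z)+4\mu^2t+Lh(n/n_0),
\]
and $\|G(t,z)\|\leq2M\|F(t,z)\|$ by \eqref{conj}.

\smallskip
\emph{Step 3: a Carleman estimate.} Since $\varphi'\geq0$, we have $a_n\geq\mu$ for $n\geq n_0$ and $a_n\leq-\mu$ for $n\leq-n_0$. For $|n|<n_0$,
\[
X_na_n=n^2\varphi''+4\mu^2\geq2\mu^2.
\]
Consider the Lipschitz multiplier $b_n=h(a_n/\mu)$. Almost everywhere on $\{|a_n|<\mu\}$ we have $X_nb_n\geq2\mu$ and $a_nb_n\geq0$. Almost everywhere on $\{|a_n|\geq\mu\}$ we have $X_nb_n=0$ and $a_nb_n=|a_n|$. In both cases
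\[
X_n(b_n|F_n|^2)\geq(\mu+|a_n|)|F_n|^2-2|G_n||F_n|.
\]
We integrate over $(0,T)\times(0,\infty)$ and sum over $n$. As $|b_n|\leq1$ and $F|_{t=0}=0$, we get
\[
\sum_n\iint(\mu+|a_n|)|F_n|^2\leq Ce^{\lambda^2/\delta}\varepsilon^2+C\mathcal F(0^+)+4M\iint\|F\|^2.
\]
The last term is finite and is absorbed by the left-hand side, because $\mu=8M$. Using $|n|\varphi'\leq|a_n|+2L$, we arrive at
\begin{equation}\label{carl}
\int_0^\infty\varphi'e^{2\varphi}\mathcal F\,dz\leq C_2\left(e^{\lambda^2/\delta}\varepsilon^2+\mathcal F(0^+)\right),
\end{equation}
where $C_2$ does not depend on $\lambda$.

\smallskip
\emph{Step 4: conclusion.} Take $\eta=1/(16C_1)$, and then fix $\lambda$ so large that
\[
\int_0^\eta\varphi'e^{2\varphi}dz=\tfrac12\left(e^{2\varphi(\eta)}-1\right)\geq2C_2.
\]
Then \eqref{near} and \eqref{carl} give
\[
\mathcal F(0^+)-\varepsilon^2-\tfrac1{16}[p]^2\leq\tfrac12\left(e^{\lambda^2/\delta}\varepsilon^2+\mathcal F(0^+)\right).
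\]
Thus $\mathcal F(0^+)\leq C\varepsilon^2+\frac18[p]^2$. The same holds for $\mathcal F(0^-)$, and \eqref{jump} yields $[p]^2\leq4C\varepsilon^2+\frac12[p]^2$.
\end{proof}

\section{The problem on the circle with all quasi-momenta}

We shall use the following averaging lemma, proved in Appendix A.

\begin{lemma}\label{avg}
Let $(e_l)_{l\in I}$ be an orthonormal basis of a separable Hilbert space, and let $\Pi$ be the orthogonal projection onto the closed span of $(e_l)_{l\in I_0}$, where $I_0\subset I$. Let $H_\nu e_l=h_\nu(l)e_l$, where the $h_\nu(l)$ are real and, as $\nu\to\infty$,
\[
h_\nu(l)\to h(l)\in\R\quad(l\in I_0),\qquad|h_\nu(l)|\to\infty\quad(l\notin I_0).
\]
Define $H$ in the range of $\Pi$ by $He_l=h(l)e_l$. Let $V(t)$ be a norm continuous family of bounded operators and let $g=\Pi g$. Then the solution of $i\partial_tu_\nu=(H_\nu+V)u_\nu$, $u_\nu(0)=g$, converges in norm, for each $t\in[0,T]$, to the solution of $i\partial_tu=(H+\Pi V)u$, $u(0)=g$.
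\end{lemma}

In this section $e_n=e^{ins}$, and $1=e_0$ is the constant function. Fix $\alpha>0$ and $v_1,v_2\in C([0,T]\times\Sc)$. For $\theta\in\R$, let $S_{j,\theta}(t)$ be the propagator on $L^2(\Sc)$ of
\[
i\partial_tu=(H_\theta+v_j)u,\qquad H_\theta=\alpha(N^2+2\theta N),
\]
and put $E_\theta=S_{1,\theta}(T)-S_{2,\theta}(T)$. Lemma \ref{avg}, with $I_0=I$, shows that $E_\theta$ is strongly continuous in $\theta$.

\begin{theorem}\label{circ}
Assume that $|v_j|\leq M$ and that the $v_j$ admit the modulus of continuity $\varpi$ with respect to $s$. Then
\[
[v_1-v_2]^2\leq C\alpha\int_\R\|E_\theta1\|^2_{L^2(\Sc)}\,d\theta,
\]
where $C=C(T,M,\varpi)$ does not depend on $\alpha$.
\end{theorem}

\begin{proof}
Let $c_j(t)$ be the mean of $v_j(t,\cdot)$. By Lemma \ref{avg} with $I_0=\{0\}$, the function $S_{j,\theta}(T)1$ tends to the constant $w_j=\exp(-i\int_0^Tc_j)$ as $\theta\to\infty$. If $w_1\neq w_2$, the right-hand side is infinite. If $w_1=w_2$, replacing $v_j$ by $v_j-c_j$ divides $E_\theta$ by $w_1$, and $|w_1|\geq e^{-MT}$. So, after doubling $M$, we may assume that $p=v_1-v_2$ satisfies $p_0=0$.

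Conjugation by $e_n$ gives
\begin{equation}\label{cov}
e_{-n}S_{j,\theta}(t)e_n=e^{-i\alpha t(n^2+2n\theta)}S_{j,\theta+n}(t).
\end{equation}
Call a strongly measurable family of bounded operators $K=(K_\theta)$ \emph{covariant} if $e_{-n}K_\theta e_n=K_{\theta+n}$ for all $n\in\Z$. For such a family,
\begin{equation}\label{hs}
\int_\R\|K_\theta1\|^2d\theta=\int_0^1\|K_\theta\|_\HS^2\,d\theta.
\end{equation}
When this quantity is finite, we define the Wigner transform $\mathcal WK\in\mathcal H$ by
\[
\int_\R e^{-i\zeta z}(\mathcal WK)_n(z)\,dz=i\langle K_\theta1,e_n\rangle,\qquad\zeta=\alpha(2\theta+n).
\]
Plancherel's formula gives
\begin{equation}\label{pl}
\|\mathcal WK\|_{\mathcal H}^2=\frac\alpha\pi\int_0^1\|K_\theta\|_\HS^2\,d\theta.
\end{equation}

We record how $\mathcal W$ transforms three operations. Let $\mathcal G(t)K=(e^{-itH_\theta}K_\theta e^{itH_\theta})$. Since $H_\theta1=0$ and $H_\theta e_n=n\zeta e_n$,
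\begin{equation}\label{r1}
(\mathcal W\mathcal G(t)K)_n(z)=(\mathcal WK)_n(z-nt).
\end{equation}
Next, $\langle e_lK_\theta1,e_n\rangle=\langle K_\theta1,e_{n-l}\rangle$ and $\langle K_\theta e_l,e_n\rangle=\langle K_{\theta+l}1,e_{n-l}\rangle$. These amount to replacing $(n,\zeta)$ by $(n-l,\zeta-\alpha l)$ and by $(n-l,\zeta+\alpha l)$ respectively. Therefore
\begin{equation}\label{r2}
\mathcal W(vK)=v(s+\alpha z)\,\mathcal WK,\qquad\mathcal W(Kv)=v(s-\alpha z)\,\mathcal WK.
\end{equation}
This holds first for trigonometric polynomials $v$, and then for all $v\in C(\Sc)$ by \eqref{pl} and uniform approximation.

We apply this to
\[
K_\theta(t)=S_{1,\theta}(t)S_{2,\theta}(t)^{-1}-I,
\]
which is covariant by \eqref{cov}. Differentiating in the interaction picture, we find
\begin{equation}\label{duh}
K(t)=-i\int_0^t\mathcal G(t-\tau)\bigl(p+v_1K-Kv_2\bigr)(\tau)\,d\tau.
\end{equation}
Hence $K=\sum_{m\geq0}K^{(m)}$, with convergence in operator norm, where
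\begin{align*}
K^{(0)}(t)&=-i\int_0^t\mathcal G(t-\tau)p(\tau)\,d\tau,\\
K^{(m+1)}(t)&=-i\int_0^t\mathcal G(t-\tau)\bigl(v_1K^{(m)}-K^{(m)}v_2\bigr)(\tau)\,d\tau.
\end{align*}
Now $i\langle K_\theta^{(0)}(t)1,e_n\rangle=\int_0^te^{-in\zeta(t-\tau)}p_n(\tau)\,d\tau$ is the Fourier transform of the function $f_n^0(t,\cdot)$ in \eqref{ie}. So \eqref{hs} is finite for $K^{(0)}(t)$, and $\mathcal WK^{(0)}=f^0$. By \eqref{r1} and \eqref{r2}, the functions $\mathcal WK^{(m)}$ are the successive terms of the Picard series of \eqref{ie}, with
\[
q(t,s,z)=-i\bigl(v_1(t,s+\alpha z)-v_2(t,s-\alpha z)\bigr).
\]
That series converges in $\mathcal H$. Consequently $f=\mathcal WK$ is the solution of \eqref{tr}.

The function $q$ satisfies \eqref{q} with bounds independent of $\alpha$. Moreover $K_\theta(T)=E_\theta S_{2,\theta}(T)^{-1}$. Theorem \ref{obs} and \eqref{pl} thus give
\[
[p]^2\leq C\alpha\int_0^1\|K_\theta(T)\|_\HS^2\,d\theta\leq C\alpha\int_0^1\|E_\theta\|_\HS^2\,d\theta.
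\]
By \eqref{cov}, $\|E_\theta e_n\|=\|E_{\theta+n}1\|$, so the last integral equals $\int_\R\|E_\theta1\|^2d\theta$.
\end{proof}

To pass to the operator norm, we need some decay in $\theta$.

\begin{lemma}\label{dec}
Assume that $v_1(t,\cdot)$ and $v_2(t,\cdot)$ have zero mean, that $\|v_j\|_{C^1}\leq M$ and that $\alpha\geq\alpha_0>0$. Then, with $C=C(T,M,\alpha_0)$,
\[
\|E_\theta1\|\leq C|\theta|^{-1}\|v_1-v_2\|_{C^1},\qquad\theta\neq0.
\]
\end{lemma}

\begin{proof}
Write $S_j(t,\tau)=S_{j,\theta}(t)S_{j,\theta}(\tau)^{-1}$. We first show that, if $g\in C^1([0,T]\times\Sc)$ has zero mean in $s$, then
\begin{equation}\label{osc}
\Bigl\|\int_0^tS_j(t,\tau)g(\tau)\,d\tau\Bigr\|\leq C|\theta|^{-1}\|g\|_{C^1}.
\end{equation}
The part of $g$ with frequencies $|n|>|\theta|$ has norm at most $|\theta|^{-1}\|g\|_{C^1}$. For $0<|n|\leq|\theta|$ we have $|n(n+2\theta)|\geq|\theta|$. So the remaining part equals $H_\theta y$, where $y$ is a trigonometric polynomial in $s$ with $\|y\|+\|\partial_ty\|\leq C|\theta|^{-1}\|g\|_{C^1}$. We obtain \eqref{osc} by integrating the identity
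\[
\partial_\tau\bigl(S_j(t,\tau)y\bigr)=S_j(t,\tau)\bigl(iH_\theta y+iv_jy+\partial_\tau y\bigr).
\]

By \eqref{osc}, the function $S_2(t,0)1-1=-i\int_0^tS_2(t,\tau)v_2(\tau)\,d\tau$ has norm at most $C|\theta|^{-1}$. With $p=v_1-v_2$, Duhamel's formula gives
\[
E_\theta1=-i\int_0^TS_1(T,t)p(t)\,dt-i\int_0^TS_1(T,t)p(t)\bigl(S_2(t,0)1-1\bigr)dt.
\]
A second use of \eqref{osc} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{mt1}}

The non-resonance condition enters only through the next lemma, whose proof is in Appendix A. Given $k\neq0$, we write $\xi^\parallel=\xi\cdot k/|k|$ and we let $\xi^\perp$ be the projection of $\xi$ onto $k^\perp$. The covolume of $\Lambda$ is denoted by $|\Lambda|$.

\begin{lemma}\label{count}
Let $k\in\Lambda_*$ and $\phi\in C_c^\infty(\R)$. Let $\chi\in C^\infty(k^\perp)$ be $O((1+|\cdot|)^{-d-1})$ together with all its derivatives. Then, uniformly in $a\in\R$,
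\begin{equation}\label{c1}
\lim_{R\to\infty}R^{1-d}\sum_{\xi\in\Lambda}\phi(\xi^\parallel-a)\chi(\xi^\perp/R)=\frac1{|\Lambda|}\int\phi\int\chi.
\end{equation}
If $\phi$ is merely Riemann integrable with compact support, then
\begin{equation}\label{c2}
\lim_{R\to\infty}R^{1-d}\sum_{\xi\in\Lambda,\ |\xi|\leq R}\phi(\xi^\parallel)=c_\Lambda\int\phi,
\end{equation}
where $c_\Lambda|\Lambda|$ is the volume of the unit ball of $\R^{d-1}$.
\end{lemma}

We set $E=U_{V_1}-U_{V_2}$ and $p=V_1-V_2$. If $d=1$, then $\Lambda_*$ is empty and there is nothing to prove, so let $d\geq2$.

Let $k\in\Lambda_*$ be primitive, that is, $\R k\cap\Lambda=\Z k$. For $g\in C(\T)$, we denote by $g^k(s)$ the mean of $g$ on the fiber $\{k\cdot x=s\}$, $s\in\Sc$. Its Fourier coefficients are $\widehat g(nk)$. A shift of $s$ by $\sigma$ is produced by a translation of $x$ of length $|\sigma|/|k|$. Hence the functions $V^k$, $V\in\mathscr V$, have a bound and a modulus of continuity independent of $V$ and $k$. We let $E_\theta^k$ be the operator of Section 3 associated with
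\[
\alpha=|k|^2,\qquad v_j=V_j^k.
\]

Put $\theta_k(\xi)=\xi\cdot k/|k|^2$. We say that a sequence $(\xi_\nu)$ in $\Lambda$ is \emph{adapted to} $(k,\theta)$ if
\[
\theta_k(\xi_\nu)\to\theta\qquad\text{and}\qquad|\xi_\nu\cdot l|\to\infty\quad\text{for all }l\in\Lambda\setminus\Z k.
\]
Such sequences exist for every $\theta\in\R$. Indeed, by \eqref{c2}, the slab $|\theta_k(\xi)-\theta|<1/\nu$ contains at least $c_\nu R^{d-1}$ lattice points of norm at most $R$, for large $R$. Its intersection with any fixed non-parallel slab contains only $O(R^{d-2})$ of them.

The function $e^{it|\xi|^2}e_{-\xi}U_V(t)e_\xi$ equals $1$ at $t=0$. It solves the Schr\"odinger equation with potential $V$ and with the Fourier multiplier $|l|^2+2\xi\cdot l$ in place of $-\Delta$. At $l=nk$, this multiplier equals $\alpha(n^2+2n\theta_k(\xi))$. Lemma \ref{avg}, with $I_0=\Z k$, shows that along any adapted sequence
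\begin{equation}\label{lim}
e^{iT|\xi_\nu|^2}e_{-\xi_\nu}Ee_{\xi_\nu}\longrightarrow(E_\theta^k1)(k\cdot x)\quad\text{in }L^2(\T).
\end{equation}

Finally, there is $c>0$, independent of $k$, such that
\begin{equation}\label{part}
\beta_k(\theta):=\|(E_\theta^k1)(k\cdot x)\|^2_{L^2(\omega)}\geq c\|E_\theta^k1\|^2_{L^2(\Sc)}.
\end{equation}
To check this, take $b\in C^\infty(\T)$ with $0\leq b\leq1$ and $\{b>0\}=\omega$. Then $\beta_k(\theta)\geq\int_\Sc b^k|E_\theta^k1|^2$. Each $b^k$ is continuous, and positive by \eqref{om}. Also $b^k\to\widehat b(0)>0$ uniformly as $|k|\to\infty$, because $\widehat b$ is summable. So the $b^k$ have a common positive lower bound.

\begin{proof}[Proof of \eqref{est1}]
Fix $A,\epsilon>0$ and a finite set $\mathcal K$ of pairwise non-parallel primitive vectors of $\Lambda_*$. Let
\[
Z_k=\{\xi\in\Lambda;\ |\theta_k(\xi)|\leq A\},\qquad k\in\mathcal K.
\]
There is $B>0$ such that
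\[
\|Ee_\xi\|^2_{L^2(\omega)}\geq\beta_k(\theta_k(\xi))-\epsilon
\]
whenever $\xi\in Z_k$ and $|\xi\cdot l|>B$ for all $l\in\Lambda\setminus\Z k$ with $|l|\leq B$. Otherwise, letting $B\to\infty$, we would extract an adapted sequence contradicting \eqref{lim} and the continuity of $\beta_k$.

In the ball $|\xi|\leq R$, only $O(R^{d-2})$ points of $Z_k$ fail this condition or belong to another $Z_{k'}$. We sum over the remaining points, apply \eqref{c2} with $\xi^\parallel=|k|\theta_k(\xi)$, and let $\epsilon\to0$. This gives
\[
\|E\|_*^2\geq c_\Lambda\sum_{k\in\mathcal K}|k|\int_{-A}^A\beta_k(\theta)\,d\theta.
\]
We let $A\to\infty$ and use \eqref{part} and Theorem \ref{circ}, whose constant is uniform in $k$. We obtain
\[
C\|E\|_*^2\geq\sum_{k\in\mathcal K}\frac{[p^k]^2}{|k|}=\sum_{k\in\mathcal K}\sum_{n\neq0}\frac1{|nk|}\int_0^T|\widehat p(t,nk)|^2dt.
\]
Since $\mathcal K$ is arbitrary, \eqref{est1} follows.
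\end{proof}

\begin{proof}[Proof of \eqref{est2}]
The second inequality is a special case of \eqref{est1}. For the first, let $R\geq1$ and let $w_R$ be the Fourier multiplier $(1+|\xi|^2/R^2)^{-d}$. By Leibniz's rule, $w_R^{-1}V_2w_R$ is bounded on $L^2(\T)$, uniformly in $R$ and $t$. By the Dyson series, so is $w_R^{-1}U_{V_2}w_R$.

The operator $K(t)=U_{V_1}(t)U_{V_2}(t)^{-1}-I$ satisfies \eqref{duh}, with $-\Delta$ and $V_j$ in place of $H_\theta$ and $v_j$. We iterate this equation in the norm $K\mapsto\|Kw_R\|_\HS$. As $E=K(T)U_{V_2}$, we get
\[
\sum_{|\xi|\leq R}\|Ee_\xi\|^2\leq4^d\|Ew_R\|_\HS^2\leq C\sup_{0\leq t\leq T}\|K^{(0)}(t)w_R\|_\HS^2.
\]
Here $|\langle K^{(0)}(t)e_\xi,e_{\xi+l}\rangle|=|P_l(|l|^2+2\xi\cdot l)|$, where $P_l(\sigma)=\int_0^te^{i\sigma\tau}\widehat p(\tau,l)\,d\tau$. By Sobolev's inequality and Plancherel's formula,
\[
\sum_{j\in\Z}\sup_{[j,j+1]}|P_l|^2\leq C\|P_l\|^2_{H^1(\R)}\leq C\|\widehat p(\cdot,l)\|^2_{L^2(0,T)}.
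\]
It follows that
\[
R^{1-d}\sum_{|\xi|\leq R}\|Ee_\xi\|^2\leq C\sum_{l\neq0}\rho_R(l)\|\widehat p(\cdot,l)\|^2_{L^2(0,T)},
\]
where
\[
\rho_R(l)=R^{1-d}\sup_{a\in\R}\sum_{a\leq\xi\cdot l\leq a+1}w_R(\xi)^2.
\]
The slabs in this sum have width $1/|l|\leq C$. Comparison with an integral gives $\rho_R(l)\leq C$ for all $R$ and $l$. By \eqref{c1}, applied to $l$ with $\chi=(1+|\cdot|^2)^{-2d}$, we also have $\limsup_R\rho_R(l)\leq C/|l|$. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of \eqref{est3}]
Let $\varepsilon=\|E\|_\omega$. By \eqref{lim} and \eqref{part}, $\|E_\theta^k1\|\leq C\varepsilon$ for all primitive $k$ and all $\theta$. Together with Lemma \ref{dec}, this gives
\[
\int_\R\|E_\theta^k1\|^2d\theta\leq C\int_\R\min\bigl(\varepsilon,|\theta|^{-1}\|p\|_{C^1}\bigr)^2d\theta\leq C\varepsilon\|p\|_{C^1}.
\]
Theorem \ref{circ} then yields $\|\widehat p(\cdot,l)\|^2_{L^2(0,T)}\leq C|l|^2\varepsilon\|p\|_{C^1}$ for all $l\in\Lambda$. Let $r>d+2$. Splitting the Fourier series at $|l|=\rho$, we find
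\[
\|p\|^2_{L^2(Q)}\leq C\rho^{d+2}\varepsilon\|p\|_{C^1}+C\rho^{-2r},\qquad\rho>0.
\]
The best choice of $\rho$ gives $\|p\|^2_{L^2}\leq C(\varepsilon\|p\|_{C^1})^a$, with $a=2r/(2r+d+2)$. By Sobolev's embedding and interpolation,
\[
\|p\|_{C^1}\leq C\|p\|_{H^{d+2}}\leq C\|p\|_{L^2}^{a'},\qquad a'=1-(d+2)/r.
\]
Hence $\|p\|_{L^2}\leq C\varepsilon^{a/(2-aa')}$. The exponent tends to $1$ as $r\to\infty$. As $\varepsilon$ is bounded, \eqref{est3} follows.
\end{proof}

\section{Non-uniqueness on resonant tori}

\begin{proof}[Proof of Theorem \ref{mt2}]
Let $\T$ be non-resonant and $U_{V_1}=U_{V_2}$. By \eqref{est1}, $V_1-V_2=c(t)$. Then $U_{V_1}=\exp(-i\int_0^Tc)\,U_{V_2}$, so the potentials are gauge equivalent. The converse is clear.

Now let $\T$ be resonant. There are $k\in\Lambda\setminus\{0\}$ and $\tau_0>0$ with $\tau_0k\in\Gamma$. Choose a positive integer $m$ such that $\tau=\tau_0/m<T$. For all $\xi\in\Lambda$,
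\begin{equation}\label{rev}
\tau\bigl(|\xi\pm mk|^2-|\xi|^2\bigr)=\pm\tau_0k\cdot(2\xi\pm mk)\in2\pi\Z.
\end{equation}
Thus $e^{i\tau\Delta}$ commutes with multiplication by $e_{\pm mk}$. Take a real, non-zero $a\in C_c^\infty((0,T-\tau))$ and set
\[
V_1(t,x)=a(t)\cos(mk\cdot x),\qquad V_2(t,x)=a(t-\tau)\cos(mk\cdot x).
\]
Then $e^{i\tau\Delta}$ commutes with $U_{V_1}(t)$ for all $t$. Since $V_1$ vanishes for $t\geq T-\tau$ and $V_2$ vanishes for $t\leq\tau$,
\[
U_{V_1}(T)=e^{i\tau\Delta}U_{V_1}(T-\tau)=U_{V_1}(T-\tau)e^{i\tau\Delta}=U_{V_2}(T).
\]
The difference $V_1-V_2$ is not zero and has zero mean in $x$, so the potentials are not gauge equivalent.
\end{proof}

\section{An application to a particle in a box}

Let $\Omega=(0,\ell_1)\times\cdots\times(0,\ell_d)$. For $V\in C([0,T]\times\overline\Omega)$, we denote by $U_V^\Omega$ the initial-to-final map of the Schr\"odinger equation in $\Omega$ with Dirichlet boundary conditions.

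\begin{theorem}\label{box}
Let $T>0$ be arbitrary.

\smallskip
\noindent{\rm(a)} Assume that some ratio $\ell_i^2/\ell_j^2$ is irrational. If $U^\Omega_{V_1}=U^\Omega_{V_2}$ and $V_1=V_2$ on $[0,T]\times\partial\Omega$, then $V_1=V_2$.

\smallskip
\noindent{\rm(b)} If all these ratios are rational, there are distinct real potentials $V_1,V_2\in C_c^\infty((0,T)\times\Omega)$ with $U^\Omega_{V_1}=U^\Omega_{V_2}$.
\end{theorem}

\begin{proof}
Let $\Gamma=\prod_j2\ell_j\Z$, so that $\Lambda=\prod_j(\pi/\ell_j)\Z$. We extend the potentials to $\T$ as even functions of each variable. Then $U_V^\Omega$ is identified with the restriction of $U_V$ to the functions that are odd in each variable.

\smallskip
(a) We may assume that $\ell_1^2/\ell_2^2$ is irrational. Every $k\in\Lambda$ with $k_1k_2\neq0$ is then non-resonant. Fix such a primitive $k$, a number $\theta$, and a sequence $(\xi_\nu)$ adapted to $(k,\theta)$. Since $k$ is not parallel to an axis, every coordinate of $\xi_\nu$ tends to infinity in absolute value.

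Let $\sigma$ run over the diagonal matrices with diagonal entries $\pm1$. The operator $E=U_{V_1}-U_{V_2}$ commutes with these reflections, and it annihilates the odd function $\sum_\sigma(\det\sigma)e_{\sigma\xi_\nu}$. By \eqref{lim},
\[
\sum_\sigma(\det\sigma)\,e_{\sigma\xi_\nu-\xi_\nu}(x)\,(E_\theta^k1)(k\cdot\sigma x)\longrightarrow0\quad\text{in }L^2(\T).
\]
The terms with $\sigma\neq I$ tend weakly to zero, because $|\sigma\xi_\nu-\xi_\nu|\to\infty$. Hence $E_\theta^k1=0$ for all $\theta$.

By Theorem \ref{circ}, $p=V_1-V_2$ satisfies $\widehat p(t,k)=0$ whenever $k_1k_2\neq0$. This means that $\partial_1\partial_2p=0$. Writing $x=(x_1,x_2,x')$, we deduce
\[
p(t,x)=p(t,x_1,0,x')+p(t,0,x_2,x')-p(t,0,0,x')=0.
\]

(b) In this case $\tau_0\Lambda\subset\Gamma$ for some $\tau_0>0$. We choose $m$, $\tau$ and $a$ as in Section 5. Now \eqref{rev} holds for every $k\in\Lambda$. Take a real, non-zero $b\in C_c^\infty(\Omega)$ and extend it evenly and periodically. The function $b(mx)$ is even in each variable, vanishes near $\partial\Omega$, and has its frequencies in $m\Lambda$. So it commutes with $e^{i\tau\Delta}$. The argument of Section 5 applies to $V_1=a(t)b(mx)$ and $V_2=a(t-\tau)b(mx)$.
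\end{proof}

\section{The case of a single initial state}

Formula \eqref{lim} involves only sparse sequences of eigenfunctions. These can be superposed in one experiment.

\begin{theorem}\label{one}
Let $\T$ be non-resonant. There is $u_0\in C(\T)$, depending only on $\T$, with the following property. For every $T>0$, if $V_1,V_2\in C^1(Q)$ and $U_{V_1}u_0=U_{V_2}u_0$, then $V_1$ and $V_2$ are gauge equivalent.
\end{theorem}

\begin{proof}
Let $(k_j,\vartheta_j)_{j\geq1}$ be a sequence in which each pair formed by a primitive vector and a rational number occurs infinitely often. Using adapted sequences, we choose inductively $\xi_j\in\Lambda$ such that
\[
|\theta_{k_j}(\xi_j)-\vartheta_j|<1/j,\qquad|\xi_j|\geq(j+1)!+|\xi_i|\quad(i<j),
\]
and $|\xi_j\cdot l|>j$ for all $l\in\Lambda\setminus\Z k_j$ with $|l|\leq j$. We put
\[
u_0=\sum_{j\geq1}\frac{e_{\xi_j}}{j!}.
\]

For $V\in C^1(Q)$, the commutator
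\[
[\nabla,U_V]=-i\int_0^TU_V(T)U_V(t)^{-1}(\nabla V)(t)\,U_V(t)\,dt
\]
is bounded. So $E=U_{V_1}-U_{V_2}$ satisfies $|\langle Ee_\xi,e_\eta\rangle|\leq C(1+|\xi-\eta|)^{-1}$. For fixed $l\in\Lambda$, it follows that
\[
0=j!\,\langle Eu_0,e_{\xi_j+l}\rangle=\langle Ee_{\xi_j},e_{\xi_j+l}\rangle+O(1/j).
\]
Here the terms of $u_0$ of index $i<j$ are small because their frequencies are far from $\xi_j$, and those of index $i>j$ because their coefficients are small.

The indices with $(k_j,\vartheta_j)=(k,\theta)$ define a sequence adapted to $(k,\theta)$. By \eqref{lim}, $E_\theta^k1=0$ for rational $\theta$, and then for all $\theta$ by continuity. Theorem \ref{circ} shows that $V_1-V_2=c(t)$. Since $U_{V_2}u_0\neq0$, we must have $\exp(-i\int_0^Tc)=1$.
\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{avg}]
Subtracting the two Duhamel formulas, we get
\[
u_\nu(t)-u(t)=r_\nu(t)-i\int_0^te^{-i(t-\tau)H_\nu}V(\tau)(u_\nu-u)(\tau)\,d\tau,
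\]
where
\[
r_\nu(t)=\bigl(e^{-itH_\nu}-e^{-itH}\bigr)g-i\int_0^t\bigl(e^{-i(t-\tau)H_\nu}-e^{-i(t-\tau)H}\Pi\bigr)V(\tau)u(\tau)\,d\tau.
\]
Each coefficient $\langle r_\nu(t),e_l\rangle$ tends to zero. This follows from dominated convergence if $l\in I_0$, and from the Riemann--Lebesgue lemma if $l\notin I_0$. These coefficients are bounded by the square summable sequence
\[
2|\langle g,e_l\rangle|+2\int_0^T|\langle V(\tau)u(\tau),e_l\rangle|\,d\tau.
\]
Hence $\|r_\nu(t)\|$ is bounded and tends to zero for each $t$. With $M=\sup_t\|V(t)\|$, Gronwall's lemma gives
\[
\|u_\nu(t)-u(t)\|\leq\|r_\nu(t)\|+Me^{MT}\int_0^T\|r_\nu(\tau)\|\,d\tau\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
By Poisson's summation formula, the expression under the limit in \eqref{c1} equals
\[
\frac1{|\Lambda|}\sum_{\gamma\in\Gamma}e^{-ia\gamma^\parallel}\,\widehat\phi(\gamma^\parallel)\,\widehat\chi(R\gamma^\perp).
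\]
For $R\geq1$, the terms are bounded by $C(1+|\gamma|)^{-d-1}$. Since $k$ is non-resonant, $\gamma^\perp\neq0$ for all $\gamma\neq0$. So each term with $\gamma\neq0$ tends to zero, uniformly in $a$. This proves \eqref{c1}.

For \eqref{c2} we may assume that $\phi\geq0$. When $\xi^\parallel$ lies in the support of $\phi$, the condition $|\xi|\leq R$ implies $|\xi^\perp|\leq R$ and is implied by $|\xi^\perp|\leq R-C$. It then suffices to approximate $\phi$, and the indicator function of the unit ball of $k^\perp$, from above and from below by smooth functions with compact support.
\end{proof}

\end{document}
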